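\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\nobreak\smallskip}

\begin{document}
\title[The symmetric Elton--Odell theorem]{An elementary proof of the symmetric Elton--Odell theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of T.~Russo's theorem that $K^s(X)>1$ for every infinite-dimensional Banach space $X$, where $K^s$ is the symmetric Kottman constant. The only tools are the Hahn--Banach theorem, Riesz's lemma and K\"onig's lemma. In particular, the Elton--Odell theorem is not used; it follows as a consequence, with no Ramsey theory.
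\end{abstract}
\maketitle

\section{Introduction}
A sequence in a normed space is \emph{$\delta$-separated} if any two of its terms are at distance at least $\delta$. By Riesz's lemma \cite{Riesz}, there is a $1$-separated sequence of unit vectors in each infinite-dimensional normed space $X$. Kottman \cite{Kottman} showed that all the distances can be made larger than $1$, and Elton and Odell \cite{EO} that they can be kept bounded away from $1$. In other words, the \emph{Kottman constant}
$$K(X):=\sup\{\delta\geq0\colon B_X\text{ contains a $\delta$-separated sequence}\}$$
always exceeds $1$.\smallskip

A sequence $(x_n)_{n=1}^\infty$ is \emph{symmetrically $\delta$-separated} if both $\|x_n-x_m\|\geq\delta$ and $\|x_n+x_m\|\geq\delta$ whenever $n\neq m$. Castillo and Papini \cite{CaPa} introduced the corresponding constant
$$K^s(X):=\sup\{\delta\geq0\colon B_X\text{ contains a symmetrically $\delta$-separated sequence}\}$$
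and asked if it, too, always exceeds $1$. H\'ajek, Kania and Russo \cite{HKR} confirmed this for several classes of spaces, among them those containing a boundedly complete basic sequence. The general case was settled by Russo \cite[Theorem A]{Russo}. For complex scalars, a stronger result, with all unimodular multiples in place of signs, has since appeared in \cite[Theorem 5.1]{AA}.\smallskip

Both proofs in \cite{Russo} are brief reductions to deeper results. They discard the spaces containing $c_0$ or $\ell_1$ by James's non-distortion theorem and extract a weakly null basic sequence by Rosenthal's $\ell_1$ theorem. The first then calls upon the proof of the Elton--Odell theorem, which depends on a Ramsey theorem for colourings of infinite subsets of $\N$. The second calls upon \cite[Theorem 4.1]{FOSZ}, whose proof combines such a Ramsey theorem with Elton's near unconditionality theorem and a transfinite induction. The purpose of this note is to prove Russo's theorem without any of these results.

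\begin{theoremA}
For every infinite-dimensional normed space $X$, real or complex, there are $\e>0$ and a sequence $(x_n)_{n=1}^\infty$ in $B_X$ such that $\|x_n\pm x_m\|\geq1+\e$ for all $n\neq m$.
\end{theoremA}

If the theorem fails, a device that goes back to \cite{EO}, and that we use in the form given in \cite{HKR}, yields successive blocks $h_1,h_2,\dots$ whose sums over intervals have norm not much larger than $1$. Our main observation is that this already suffices, so that no copy of $c_0$ has to be found. Indeed, a separated sequence can be chosen either among these sums, or among the differences of two of them. The proof occupies \S\ref{Sec: proof}, and \S\ref{Sec: comparison} records the origin of its ingredients.\smallskip

We close the introduction with some notation. The closed unit ball of $X$ is $B_X$. For each non-zero $x\in X$ we fix, once and for all, a functional $\p_x\in X^*$ with $\|\p_x\|=1$ and $\p_x(x)=\|x\|$. An \emph{interval} is a non-empty finite set of consecutive natural numbers, and $I<J$ means $\max I<\min J$. Given linearly independent vectors $e_1,e_2,\dots$, by a \emph{block} we mean a vector $\sum_{j\in S}\pm e_j$, where $S\subseteq\N$ is finite and non-empty. The set $S$ is its \emph{support}, and for blocks we write $u<v$ if their supports are so ordered. Finally, \emph{K\"onig's lemma} is the statement that an infinite, finitely branching rooted tree has an infinite branch.

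\section{A direct proof of the symmetric Elton--Odell theorem}\label{Sec: proof}
\begin{proof}[Proof of Theorem A]
Suppose that the theorem fails for $X$. By scaling, $rB_X$ contains no symmetrically $s$-separated sequence when $0<r<s$. This has the following consequence.
\begin{itemize}
\item[(C)] If $0<r<s$ and $A=-A\subseteq rB_X$, there is a finite set $F\subseteq A$ such that for every $y\in A$ some $h\in F$ satisfies $\|h+y\|<s$.
\end{itemize}
Indeed, select $x_1,x_2,\ldots\in A$, for as long as possible, so that $\|x_n\pm x_m\|\geq s$ for $m<n$. The process stops at some $x_N$, and $F:=\{\pm x_1,\dots,\pm x_N\}$ is as required.

From now on, $q:=2^{1/5}$.

\step{1}{There is a finite-codimensional subspace $Y$ of $X$ such that}
\begin{itemize}
\item[(P)] \emph{for no $r>0$ does $rB_Y$ contain a $qr$-separated sequence.}
\end{itemize}

Let $F$ be given by (C) for $A:=\{x\in X\colon q/2\leq\|x\|\leq1\}$, $r=1$ and $s=\sqrt q$, and put $Y:=\bigcap_{h\in F}\ker\p_h$. It is enough to check (P) for $r=1$, so suppose that $(y_n)_{n=1}^\infty\subseteq B_Y$ is $q$-separated. At most one of its terms lies outside $A$. Hence, after passing to a subsequence, a single $h\in F$ satisfies $\|h+y_n\|<\sqrt q$ for all $n$. The sequence $(h+y_n)_{n=1}^\infty$ is still $q$-separated, and
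$$\|(h+y_n)+(h+y_m)\|\geq\p_h(2h+y_n+y_m)=2\|h\|\geq q.$$
It is thus a symmetrically $q$-separated sequence in $\sqrt q\,B_X$, which is impossible.

\step{2}{There are unit vectors $e_j\in Y$ and functionals $e_j^*\in Y^*$ $(j\in\N)$ with $e_j^*(e_k)=\delta_{jk}$ and $\|e_j^*\|\leq q^2$, such that}
\begin{equation}\label{eq: monotone}
\|u\|\leq\|u+v\|\qquad\text{for all blocks }u<v.
\end{equation}

Assume that the first $n\geq0$ pairs have been chosen and let $E:={\rm span}\{e_1,\dots,e_n\}$. Let $Z\subseteq Y$ be the common kernel of $e_1^*,\dots,e_n^*$ and of the functionals $\p_u$, where $u$ runs over the finitely many blocks supported in $\{1,\dots,n\}$. As $Z$ is infinite-dimensional, it contains a $1$-separated sequence $(z_m)_{m=1}^\infty$ of unit vectors.

We claim that $\dist(z_m,E)\geq q^{-2}$ for some $m$. If not, pick $p_m\in E$ with $\|z_m-p_m\|<q^{-2}$ for every $m$. The $p_m$ are bounded and $E$ is finite-dimensional, so along a subsequence their mutual distances are at most $1-q^{-1}$. Along this subsequence the vectors $z_m-p_m\in q^{-2}B_Y$ are $q^{-1}$-separated, contrary to (P).

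Let $e_{n+1}$ be such a $z_m$. The Hahn--Banach theorem provides $e_{n+1}^*$, of norm at most $q^2$, that vanishes on $E$ and equals $1$ at $e_{n+1}$. This completes the induction. For blocks $u<v$ we have arranged that $\p_u(v)=0$, and \eqref{eq: monotone} follows.

\step{3}{There are blocks $h_1<h_2<\dots$ such that}
\begin{equation}\label{eq: intervals}
\|h_i+\dots+h_j\|\leq q\qquad\text{for all }i\leq j.
\end{equation}

Fix numbers $q=r_1>r_2>\dots>1$ and let $N_1:=0$. Given $N_k$, let $A_k$ be the set of blocks of norm at most $r_{k+1}$ that are supported in $(N_k,\infty)$; it is symmetric and contains $e_{N_k+1}$. Let $F_k\subseteq A_k$ be given by (C) for $r=r_{k+1}$ and $s=r_k$, and choose $N_{k+1}$ so that all members of $F_k$ are supported in $(N_k,N_{k+1}]$.

For a fixed $n$, we choose $h_k\in F_k$ in the order $k=n,n-1,\dots,1$, so that
$$\|h_k+\dots+h_n\|\leq r_k.$$
Any $h_n\in F_n$ will do. Once $h_{k+1},\dots,h_n$ are chosen, their sum belongs to $A_k$, so the defining property of $F_k$ supplies $h_k$. By \eqref{eq: monotone}, the resulting string $(h_1,\dots,h_n)$ satisfies \eqref{eq: intervals} for $i\leq j\leq n$.

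Consequently, the strings in $F_1\times\dots\times F_n$ $(n\geq0)$ that satisfy \eqref{eq: intervals} form an infinite tree. It is finitely branching, and an infinite branch is the desired sequence.

\step{4}{The contradiction.}
For an interval $I$, put $h_I:=\sum_{k\in I}h_k$; by \eqref{eq: intervals}, $h_I\in qB_Y$. Call $I$ \emph{good} if $\|h_I-h_J\|<q^2$ for some interval $J>I$, and \emph{bad} otherwise. A sequence of bad intervals $I_1<I_2<\dots$ would give a $q^2$-separated sequence $(h_{I_n})_{n=1}^\infty$ in $qB_Y$, which (P) forbids. Hence there is $i\in\N$ such that every interval with minimum $i$ is good.

Start from $I_1:=\{i\}$. Given an interval $I_n$ with minimum $i$, choose an interval $J_n>I_n$ such that
$$x_n:=h_{I_n}-h_{J_n}\in q^2B_Y,$$
and let $I_{n+1}:=\{i,\dots,\max J_n\}$. If $n<m$, then $J_n$ is contained in $I_m$ and is disjoint from $I_n$ and $J_m$. For $j$ in the support of $h_{J_n}$ we therefore have $e_j^*(x_m)=-e_j^*(x_n)=\pm1$, whence
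$$\|x_m-x_n\|\geq\frac{2}{\|e_j^*\|}\geq\frac{2}{q^2}=q^3.$$
So $q^2B_Y$ contains a $q^3$-separated sequence. This contradicts (P) and proves the theorem.
\end{proof}

We end the section with a comment on the constants. Steps 1, 2 and 4 need only the inequality $K^s(X)<\sqrt q$. The full assumption $K^s(X)\leq1$ enters in Step 3 alone, through the ratios $r_k/r_{k+1}$, which tend to $1$. Some such limiting argument is unavoidable: since $K^s(\ell_p)\leq K(\ell_p)=2^{1/p}$, no single $\e$ works for all spaces.

\section{Comparison with the earlier proofs}\label{Sec: comparison}
The closest predecessor of our argument is the proof of \cite[Theorem 1.1]{HKR}, which in turn follows a scheme of Elton and Odell \cite{EO}. The maximal separated families, the backward choice and the compactness argument of Step 3 all come from there. The difference lies in the use made of the resulting bounded sums. In \cite{HKR} they contradict bounded completeness, which is an additional hypothesis. In \cite{EO} they lead to a copy of $c_0$ by way of a lemma of W.B.~Johnson, and this is where Ramsey theory is needed. Here Step 4 turns them directly into a separated sequence.\smallskip

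The vectors in Step 4 imitate the familiar $2$-separated sequence $e_1+\dots+e_n-e_{n+1}$ in $c_0$. The step is close in spirit to the work of Kryczka and Prus \cite{KrP}, who obtained $K(X)\geq\sqrt[5]{4}$ for non-reflexive $X$ from James's characterisation of reflexivity. The idea in Step 1 of adding a fixed vector to make a separated sequence symmetrically separated is used in the proofs of both \cite[Theorem A]{HKR} and \cite[Theorem A]{Russo}. Lastly, Step 2 combines Mazur's construction of basic sequences with a weak form of Day's theorem on Auerbach systems \cite{Day}; property (P) takes the place of the Borsuk--Ulam theorem, on which Day's result rests.

\end{document}
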